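\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{theo}{Theorem}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pD}{{}^{p}\!D}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Milnor fiber homology in large rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
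The homology of the Milnor fiber of a hyperplane arrangement can have
torsion and non-trivial monodromy. We prove that, if either occurs in
degree $q$, then on some linear subspace of codimension at most $q/2$
the defining polynomial is a perfect power times a polynomial in at most
$11q(q+1)$ linear forms. For free or aspherical arrangements of rank
greater than $11q(q+1)$, it follows that neither occurs. For every
arrangement of rank greater than $66$, we show that the first two
homology groups of the Milnor fiber are torsion-free, and we compute
them from the intersection lattice. The proofs combine perverse sheaves
with a theorem of Sylvester--Gallai type.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $\A$ be a non-empty central arrangement of hyperplanes in a complex
vector space $V$, with defining linear forms $\alpha_H$. Its \emph{rank}
is the dimension of the span of these forms. Write $M$ for the
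complement of $\A$, and $U$ for the projectivized complement. Given
positive integers $a_H$, the polynomial $f=\prod_H\alpha_H^{a_H}$ has
Milnor fiber $F=f^{-1}(1)$, with monodromy $h\colon F\to F$. When all
$a_H$ are equal to $1$, we call $F$ the Milnor fiber of $\A$.

The homology of $U$ is torsion-free, and depends only on the
intersection lattice \cite{OT}. That of $F$ is harder to predict.
Answering a question of Dimca and N\'emethi \cite{DN}, Cohen, Denham and
Suciu \cite{CDS} found multi-arrangements with $p$-torsion in
$H_1(F;\Z)$, for every prime $p$. Examples without multiplicities were
then given by Denham and Suciu \cite{DS} in higher degrees, and by
Yoshinaga \cite{Yo} in degree one. Behind this work lies a general
problem; compare \cite[Question~1.2]{DS} and \cite{PS}.

\begin{question}
For which arrangements does $H_q(F;\Z)$ have torsion, or non-trivial
monodromy? When can this group be computed from the intersection lattice?
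\end{question}

We show that, in any fixed degree, both phenomena impose a strong
algebraic constraint on $f$, with a bound independent of the number of
hyperplanes and of the multiplicities. Throughout the paper, put
\[
R(q)=11\,q(q+1).
\]

\begin{theo}
\label{theo:main}
Let $f$ be a product of linear forms, with Milnor fiber $F$. Suppose that
$H_q(F;\Z)$ has torsion, or that the monodromy acts non-trivially on it.
Then there exist a prime $p$ and a linear subspace $S\subseteq V$ of
codimension $c\le q/2$ such that
\[
f|_S=u^p\,v\ne0,
\]
where $u$ and $v$ are products of linear forms, and the factors of $v$
span a space of dimension at most $R(q-2c)$.
\end{theo}

For $q=0$, this is the familiar fact that $F$ is connected unless $f$ is
a perfect power. For $q\ge2$, the subspace $S$ cannot be dispensed with.
For instance, $\prod_{i=1}^s(x_i^2-x_0^2)$ has the eigenvalue $-1$ on
$H_2(F)$ for all large $s$, and this is explained by the hyperplane
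$x_0=0$, on which the polynomial becomes a square.

For the most studied classes of arrangements, such subspaces can be ruled
out. The following theorem applies, in particular, to supersolvable,
simplicial, and complex reflection arrangements.

\begin{theo}
\label{theo:free}
Let $\A$ be an arrangement of rank greater than $R(q)$ which is free, or
has aspherical complement. Let $F$ be its Milnor fiber. Then, for all
$i\le q$, the group $H_i(F;\Z)$ is free abelian of rank $b_i(U)$, and the
monodromy acts trivially on it.
\end{theo}

In degree two, we can account for the exceptional subspaces completely,
and no hypothesis is needed besides the one on the rank. By a
\emph{book} in $\A$ we mean a partition $\pi$ of $\A$ into flats of rank
$2$, such that the union of any two blocks has rank $3$. Let $g(\pi)$ be
the greatest common divisor of the sizes of the blocks.

\begin{theo}
\label{theo:two}
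Let $\A$ be any arrangement of rank greater than $66$, and let $F$ be its
Milnor fiber. Then $H_1(F;\Z)=\Z^{|\A|-1}$, the group $H_2(F;\Z)$ is
torsion-free, and the monodromy on $H_2(F;\Z)$ has characteristic
polynomial
\begin{equation}
\label{eq:charpoly}
(t-1)^{b_2(U)}\prod_{\pi}\frac{t^{g(\pi)}-1}{t-1},
\end{equation}
where $\pi$ runs over the books in $\A$. In particular, both groups and
this polynomial are determined by the intersection lattice.
\end{theo}

Torsion-freeness stops here: there are arrangements of arbitrarily large
rank with torsion in $H_3(F;\Z)$, see \S\ref{subsec:examples}.

The general vanishing theorems in the literature for degrees $q\ge2$
assume some form of non-resonance; see \cite{CDO}, \cite{DL}, \cite{Xi}.
The condition of \cite{CDO}, for example, fails as soon as every
hyperplane contains a resonant dense edge of small codimension, as
happens for the braid arrangement. For the classical Coxeter
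arrangements, stability of the rational homology of $F$ was proved by
Settepanella \cite{Se}. In degree one, more is known. Papadima and Suciu
\cite{PS} computed $b_1(F)$ for line arrangements with only double and
triple points, and Xie, Yu and Zheng \cite{XYZ} recently bounded the
orders of the eigenvalues on $H_1(F;\C)$.

The closest antecedents of Theorem~\ref{theo:main} are rank bounds for
linear relations among products of linear forms. Pereira and Yuzvinsky
\cite{PY} proved one for relations with three terms, which govern the
first resonance variety. Kayal and Saraf \cite{KS}, and then Saxena and
Seshadhri \cite{SS}, treated relations with any number of terms, over the
reals. From \cite{SS} we take the plan of isolating a small space of
linear forms, and applying a Sylvester--Gallai theorem in the quotient.
A cohomology class does not come with a polynomial identity, however. We
find the small space from the support of the class in a suitable perverse
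sheaf.

We have not optimized the constants, and we do not know whether $R$ can be
replaced by a linear function. Linear growth would be the best possible
in Theorem~\ref{theo:free}, since $\chi(F)\ne\chi(U)$ for an irreducible
arrangement of rank at least $2$. Our results say nothing about
arrangements of small rank, and in particular they do not decide whether
$b_1(F)$ is combinatorial for line arrangements.

Section~\ref{sec:weights} sets up twisted cohomology, and relates it to
the Milnor fiber. The Sylvester--Gallai statement is proved in
Section~\ref{sec:flats}, and the cohomology of the configurations it
produces is estimated in Section~\ref{sec:coord}. These are combined in
Section~\ref{sec:vanish}, where we obtain a vanishing theorem for
arbitrary rank one local systems, and deduce Theorems \ref{theo:main} and
\ref{theo:free}. Section~\ref{sec:two} is devoted to
Theorem~\ref{theo:two}.

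\section{Weighted arrangements and the Milnor fibration}
\label{sec:weights}

To control integral homology, we need both rank one local systems and
Aomoto complexes, over fields of all characteristics. We treat the two in
parallel. Let $\K$ be an algebraically closed field.

\subsection{Weighted arrangements}
\label{subsec:weights}
Let $\A$ be an arrangement of affine hyperplanes, with complement
$M(\A)$. Let $e_H\in H^1(M(\A);\K)$ be the classes dual to the meridians.

A \emph{multiplicative weighting} $t$ assigns to each $H\in\A$ an element
$t_H\in\K^\times$. It defines a rank one local system $\K_t$ with
monodromy $t_H$ about $H$, and we put $H^q(\A,t)=H^q(M(\A);\K_t)$.

An \emph{additive weighting} assigns to each $H$ an element $t_H\in\K$.
In this case, $H^q(\A,t)$ denotes the cohomology of the Aomoto complex,
that is, of $H^*(M(\A);\K)$ with differential given by multiplication by
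$\sigma=\sum t_He_H$.

A weight is \emph{trivial} if it is $1$ in the first case, or $0$ in the
second. The \emph{support} of $(\A,t)$ is the set of hyperplanes with
non-trivial weight. An \emph{enlargement} of $(\A,t)$ is a finite
arrangement $\B\supseteq\A$ in which the new hyperplanes have trivial
weight. Restriction of cohomology classes gives maps
$H^q(\A,t)\to H^q(\B,t)$. Except in Proposition~\ref{prop:coord}, all
enlargements will be central.

Let $S$ be an affine subspace not contained in any hyperplane of $\A$.
The non-empty traces $H\cap S$ form an arrangement $\A^S$ in $S$. We give
each trace the product (or the sum) of the weights of the hyperplanes
which cut it out. This corresponds to restricting $\K_t$ (or $\sigma$) to
$M(\A)\cap S$, and we still write $t$ for the weighting. If a hyperplane
$H\notin\A$ is given trivial weight, there is a long exact sequence
\begin{equation}
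\label{eq:gysin}
\cdots\to H^{q-2}(\A^H,t)\to H^q(\A,t)\to H^q(\A\cup\{H\},t)\to
H^{q-1}(\A^H,t)\to\cdots
\end{equation}
For local systems, this is the Gysin sequence. For Aomoto complexes, it
comes from the short exact sequence of deletion and restriction
\cite[Ch.~3]{OT}.

\subsection{The Wang sequence}
\label{subsec:wang}
Now let $\A$ be central, and let $f=\prod\alpha_H^{a_H}$. By the
\emph{weightings of $f$} over $\K$, we mean the multiplicative weightings
$t_H=\zeta^{a_H}$ with $\zeta\in\K^\times$, $\zeta\ne1$, together with
the additive weighting $t_H=a_H$.

For each enlargement $\B$, the map $f\colon M(\B)\to\C^*$ is a fibration
with fiber $F_\B=F\cap M(\B)$. Its monodromy $h$ is multiplication by
$\exp(2\pi\sqrt{-1}/\deg f)$. The Wang sequence reads
\begin{equation}
\label{eq:wang}
\cdots\to H^{i-1}(F_\B;\K)\xrightarrow{\delta}H^i(M(\B);\K)
\xrightarrow{\rho}H^i(F_\B;\K)\xrightarrow{h^*-1}H^i(F_\B;\K)\to\cdots
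\end{equation}
Up to sign, $\delta\rho$ is multiplication by $\sigma=\sum a_He_H$.

\begin{lem}
\label{lem:wang}
If $H^i(\B,t)=0$ for all weightings of $f$ over $\K$, then $h^*$ is the
identity on $H^i(F_\B;\K)$. Likewise, if $\varinjlim_\B H^i(\B,t)=0$ for
all these weightings, then $h^*$ is the identity on
$\varinjlim_\B H^i(F_\B;\K)$.
\end{lem}

\begin{proof}
By the Wang sequence with twisted coefficients, each eigenspace of $h^*$
for an eigenvalue other than $1$ is a quotient of $H^i(\B,t)$, for a
multiplicative weighting of $f$. So $h^*$, which has finite order, is
unipotent. Suppose $x$ lies in both the kernel and the image of $h^*-1$.
Then $x=\rho(y)$ for some $y$, and $\delta(x)=0$, whence $\sigma y=0$. By
hypothesis, $y$ is a multiple of $\sigma$. As $\rho(\sigma)=0$, we get
$x=0$. Therefore $h^*=1$. The same argument applies in the limit, since
direct limits are exact.
\end{proof}

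\begin{cor}
\label{cor:wang}
Suppose $H^i(\A,t)=0$ for all $i\le q$, all $\K$, and all weightings of
$f$. Then, for $i\le q$, the group $H_i(F;\Z)$ is free abelian of rank
$b_i(U)$, with trivial monodromy.
\end{cor}

\begin{proof}
For $i\le q$, the lemma and \eqref{eq:wang} give
$b_i(M)=\dim H^i(F;\K)+\dim H^{i-1}(F;\K)$. Since $M\cong U\times\C^*$,
it follows that $\dim H^i(F;\K)=b_i(U)$ in every characteristic. By the
universal coefficient theorem, $H_i(F;\Z)$ is torsion-free. The monodromy
is trivial because it is so over $\C$.
\end{proof}

\section{Independent flats}
\label{sec:flats}

A \emph{configuration} is a finite family $E$ of non-zero vectors in a
complex vector space. It is \emph{simple} if no two of them are
proportional. For $T\subseteq E$, write $\rk T=\dim\spn T$, and call $T$
a \emph{flat} if its span contains no other member of $E$.

\begin{prop}
\label{prop:sg}
A simple configuration of rank greater than $10s$ has a flat consisting
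of $s+1$ linearly independent vectors.
\end{prop}

Over the reals, a sharper statement is due to Hansen \cite{Ha}. Over
$\C$, bounds exponential in $s$ are given in \cite{DSW} and \cite{GK}.
They would suffice for our theorems, with a larger function $R$. We
include a proof of the linear bound. As in \cite{BDWY} and \cite{DSW},
the idea is to put the vectors in a balanced position, and then estimate
a sum of squares.

\subsection{Canonical weights}
\label{subsec:canon}
Let $E$ be a configuration of rank $r$. For $w\in\mathbb{R}^E$, write
$w(T)=\sum_{i\in T}w_i$. Following Fujishige \cite{Fu}, consider the
point $w$ of least Euclidean norm in the polytope defined by $w(E)=r$ and
$w(T)\le\rk T$ for all $T$. We call the $w_i$ the \emph{canonical
weights} of $E$.

Say that $T$ is \emph{tight} if $w(T)=\rk T$. By submodularity of the
rank, unions and intersections of tight sets are tight. If $w_i<w_j$,
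then some tight set contains $i$ but not $j$, since otherwise we could
decrease the norm by moving weight from $j$ to $i$. Hence every set
\[
E_\lambda=\{i\in E\mid w_i\le\lambda\}
\]
is tight. It follows that all $w_i$ are positive, and so each $E_\lambda$
is a flat. Moreover, $E_\lambda$ is the largest set minimizing the
submodular function $\phi(T)=\rk T-\lambda|T|$, because
$\phi(T)\ge\sum_{i\in T}(w_i-\lambda)$, with equality for $T=E_\lambda$.

\begin{lem}
\label{lem:mono}
Deleting vectors does not decrease the canonical weights of the remaining
ones. If $E$ is simple and $e\in E$, then projecting $E\setminus\{e\}$
modulo $e$ does not increase any canonical weight.
\end{lem}

\begin{proof}
Fix $\lambda$, let $T=E_\lambda$, and let $T'$ be the corresponding set
for the new configuration. For a deletion, $\phi(T\cap T')\ge\phi(T')$.
Submodularity gives $\phi(T\cup T')\le\phi(T)$, so $T'\subseteq T$. For
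the projection, $T''=T'\cup\{e\}$ is the largest minimizer of $\phi$
among the sets containing $e$. From $\phi(T\cap T'')\ge\phi(T)$ we get
$\phi(T\cup T'')\le\phi(T'')$, so $T\subseteq T''$.
\end{proof}

For distinct members $i,j$ of a simple configuration, write $i\sim j$ if
their span contains a third member.

\begin{lem}
\label{lem:rich}
If $E$ is simple of rank $r$, then $\sum_{i\sim j}w_iw_j\le4r$, where the
sum is over ordered pairs.
\end{lem}

\begin{proof}
We use the following consequence of Mumford's numerical criterion and the
Kempf--Ness theorem \cite[Ch.~3 and~8]{MFK}. Suppose $n$ non-zero vectors
are given in $\C^k$, and any $m$ of them span a space of dimension at
least $mk/n$. Then there is a sequence in $\mathrm{GL}_k(\C)$ under which
they converge, after normalization, to unit vectors $u_i$ with
$\sum u_iu_i^*=(n/k)I$.

For each value $\lambda$ of $w$, consider the vectors of weight
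$\lambda$, modulo the span of those of smaller weight. By tightness, they
satisfy the above hypothesis in their span, with $k/n=\lambda$. Taking
the orthogonal sum over all $\lambda$, we obtain unit vectors
$u_i\in\C^r$ with $\sum w_iu_iu_i^*=I$. Taking the trace of the square,
\begin{equation}
\label{eq:frame}
\sum_{i,j}w_iw_j|\langle u_i,u_j\rangle|^2=r.
\end{equation}

Let $L$ be a flat of rank $2$ with $m\ge3$ members, and let $\lambda$ be
the largest weight on $L$. The vectors of weight less than $\lambda$ form
a flat, so at most one of them lies in $L$. If none does, the $u_i$ with
$i\in L$ span a space of dimension at most $2$, and the sum of
$|\langle u_i,u_j\rangle|^2$ over $i\ne j$ in $L$ is at least $m^2/2-m$.
If one does, the other $m-1$ vectors $u_i$ are proportional, and the sum
over these is $(m-1)(m-2)$. Both numbers are at least $m(m-1)/4$. So the
pairs $i\ne j$ in $L$ contribute to \eqref{eq:frame} at least
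\[
\tfrac14\lambda^2m(m-1)\ \ge\ \tfrac14\sum_{i\ne j\in L}w_iw_j .
\]
Now add over all such $L$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sg}]
Let $E$ be simple, of rank $r>10s$. We construct independent flats
$I_0=\emptyset,I_1,\dots$, with $|I_j|=j$. Given $I_j$, project
$E\setminus I_j$ modulo $\spn I_j$, and keep one vector from each class
of proportional ones. Call the resulting simple configuration $E^j$. Let
$P^j\subseteq E^j$ correspond to the classes with only one member, and
let $\omega_j$ be the total canonical weight of $P^j$ in $E^j$. Thus
$\omega_0=r$, and $\omega_j\le r$.

Suppose $\omega_j>0$. By Lemma~\ref{lem:rich}, there is an $e\in P^j$
for which the members $i\sim e$ of $E^j$ have total weight at most
$4r/\omega_j$. Then $I_{j+1}=I_j\cup\{e\}$ is an independent flat, and
each $i\in P^j$ with $i\ne e$ and $i\not\sim e$ belongs to $P^{j+1}$.
By Lemma~\ref{lem:mono}, projecting modulo $e$ increases no weight. The
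total decrease, including the weight of $e$, is exactly $1$. Discarding
proportional vectors then decreases none of the remaining weights. Hence
\[
\omega_{j+1}\ge\omega_j-1-4r/\omega_j\ge\omega_j-5r/\omega_j ,
\]
which implies $\omega_{j+1}^2\ge\omega_j^2-10r$. So
$\omega_j^2\ge r(r-10j)>0$ for $j\le s$, and we reach $I_{s+1}$.
\end{proof}

\section{Cohomology calculations}
\label{sec:coord}

Call a weighted arrangement in $\C^s$ a \emph{grid} if all its weights
are non-trivial, each hyperplane has the form $y_j=\text{constant}$, and
every coordinate $y_j$ occurs. By the K\"unneth formula, a grid has no
cohomology below degree $s$. We need to see how much of this persists
under restriction and enlargement. Perverse sheaves are taken with
coefficients in $\K$, for the middle perversity \cite{BBD}.

\begin{lem}
\label{lem:slice}
Let $(\A,t)$ be a grid in $\C^s$, and let $S$ be an affine subspace of
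codimension $c$, not contained in any hyperplane of $\A$. Then
$H^q(\A^S,t)=0$ for $q<s-2c$.
\end{lem}

\begin{proof}
\emph{Multiplicative weights.} We use additive convolution, in the manner
of Katz \cite[Ch.~2]{Ka}. The local system $\K_t$ is an external product
of local systems $L_j$ on punctured lines. Let $P_j$ be the derived
direct image of $L_j[1]$ on $\C$, which is perverse, and put
$P=P_1\boxtimes\dots\boxtimes P_s$. We claim that
$R\pi_*P\in\pD^{\ge0}$ for every linear map $\pi\colon\C^s\to\C^c$.

By induction on $s$, it is enough to show that
$Rm_*(Q\boxtimes P_s)\in\pD^{\ge0}$ for $Q\in\pD^{\ge0}(\C^c)$, where
$m\colon\C^c\times\C\to\C^c$ has the form $m(x,y)=x+yv$. We may assume
that $Q$ is a simple perverse sheaf. The map $m$ is smooth, with
connected fibers of dimension $1$. By \cite[4.2.4--4.2.6]{BBD}, the
direct image lies in $\pD^{\ge-1}$, and if $N$ is its perverse cohomology
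in degree $-1$, then $m^*N[1]$ is a subobject of $Q\boxtimes P_s$.

Suppose $N\ne0$. By adjunction, this subobject is non-zero on the open set
where $y$ avoids the punctures. There it must equal $Q\boxtimes L_s[1]$,
which is simple. Now let $b$ be a puncture, and take nearby cycles for
the function $y-b$. The monodromy is trivial for $m^*N[1]$, as one sees
in the coordinates $(x+yv,y)$. For $Q\boxtimes L_s[1]$, it is a scalar
different from $1$, acting on $Q\ne0$. This contradiction proves the
claim.

Choose $\pi$ so that $S=\pi^{-1}(z)$ for a point $z$. By the Thom
isomorphism,
\[
H^q(\A^S,t)=H^{q+2c}_{S\cap M(\A)}(M(\A);\K_t)
=H^{q+2c-s}_{\{z\}}(\C^c;R\pi_*P).
\]
By the claim, this vanishes if $q+2c-s<0$.

\smallskip
\emph{Additive weights.} For $I\subseteq\A$, let $S_I$ be the
intersection of $S$ with the hyperplanes in $I$. If $S_I\ne\emptyset$,
let $r(I)$ be its codimension in $S$, and put
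\[
\nu(I)=|I|-r(I),\qquad J(I)=\{H\in I\mid S_{I\setminus\{H\}}=S_I\}.
\]
Such an $I$ involves each coordinate at most once, so $\nu(I)\le c$.
Let $D$ be the $\K$-vector space with basis the exterior monomials $e_I$
for which $S_I\ne\emptyset$, with $e_I$ in degree $r(I)-\nu(I)$. Writing
$\iota_H$ for contraction, define
\[
d'e_I=\sum_{H\in J(I)}\iota_He_I,\qquad
d''e_I=\sum_{r(I\cup\{H\})=r(I)+1}t_H\,e_H\wedge e_I .
\]
For each $H$ in the second sum, $J(I\cup\{H\})=J(I)$. It follows that the
differentials $d'$ and $d''$ anticommute.

The complex $(D,d')$ is the relative atomic complex of the family of
traces, see \cite{Yu01}; repeated traces do not change its cohomology.
This cohomology is concentrated at $\nu=0$, where it is the
Orlik--Solomon algebra of $\A^S$, and $d''$ induces multiplication by
$\sigma$. Hence $(D,d'+d'')$ computes $H^*(\A^S,t)$.

On the other hand, $(D,d'')$ splits according to the value $J$ of $J(I)$.
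The sets $I$ with a given value are the sets $J\sqcup I'$, where the
linear parts of the hyperplanes in $I'$ are independent on $S_J$. Since
all $t_H$ are non-zero, the corresponding summand is isomorphic to the
augmented cochain complex of the independence complex of a matroid of
rank $\dim S_J$. Such a complex is shellable \cite{Bj}, so it has
cohomology only when $|I'|=\dim S_J$, that is, when $r(I)=s-c$. The
degree is then at least $s-2c$. The same lower bound therefore holds for
the total complex.
\end{proof}

\begin{prop}
\label{prop:coord}
If $\B$ is obtained from a grid in $\C^s$ by adding any affine
hyperplanes of trivial weight, then $H^q(\B,t)=0$ for $2q<s$.
\end{prop}

\begin{proof}
Let $\A$ be the grid. We show more generally that $H^q(\cC,t)=0$ for
$2(q+c)<s$, whenever $S$ is as in Lemma~\ref{lem:slice} and $\cC$ is an
affine enlargement of $\A^S$. We use induction on the number of added
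hyperplanes. If there are none, the lemma applies. Otherwise, write
$\cC=\cC'\cup\{H\}$, with $H$ one of them. Then $(\cC')^H$ is an
enlargement of $\A^H$ by fewer hyperplanes, and $H$ has codimension $c+1$
in $\C^s$. So $H^q(\cC',t)$ and $H^{q-1}((\cC')^H,t)$ both vanish, and we
conclude by \eqref{eq:gysin}.
\end{proof}

\begin{cor}
\label{cor:bundle}
Let $(\B,t)$ be a central weighted arrangement in $V$. Let
$W\subseteq V^*$ be a subspace, and let $y_1,\dots,y_s$ be forms from the
support which give a basis of $V^*/W$. Suppose every form from the
support lies in one of the spaces $W+\C y_j$. If $s>2q$, then
$H^q(\cC,t)=0$ for some enlargement $\cC$ of $\B$.
\end{cor}

\begin{proof}
To obtain $\cC$, add forms spanning $W$, and forms spanning $W\cap\spn I$
for each set $I$ of forms of $\B$. Then $W$ meets every subspace spanned
by forms of $\cC$ in another such subspace. That is, $W$ defines a
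modular flat. By \cite[Thm.~2.4]{FP}, the projection $V\to V/W^\perp$
restricts to a fiber bundle with total space $M(\cC)$. The base is the
complement of the hyperplanes whose forms lie in $W$, and the fiber is
the complement of the traces of the other hyperplanes on a coset of
$W^\perp\cong\C^s$.

These traces are distinct. Otherwise, a non-zero combination of two forms
would lie in $W$, and hence define a hyperplane of $\cC$, and yet vanish
on the coset. So the fiber is the complement of an enlarged grid, and it
has no twisted cohomology in degrees at most $q$, by
Proposition~\ref{prop:coord}.

For multiplicative weights, the Leray spectral sequence finishes the
proof. For additive weights, note that the cohomology of the fiber is
generated by restrictions of the classes $e_H$. By the Leray--Hirsch
theorem, filtering $H^*(M(\cC);\K)$ by degree in the base gives the
tensor product of the cohomology of the base with that of the fiber. On
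it, $\sigma$ acts by the Aomoto differential of the fiber, and the result
follows.
\end{proof}

\section{Vanishing in large rank}
\label{sec:vanish}

From now on, all arrangements are central. The next theorem is the main
step in the paper.

\begin{thm}
\label{thm:kill}
Let $(\A,t)$ be a weighted arrangement whose support has rank greater
than $R(q)$. Then the map $H^q(\A,t)\to H^q(\B,t)$ is zero for some
enlargement $\B$. Consequently, $\varinjlim_\B H^q(\B,t)=0$.
\end{thm}

The last assertion follows from the first, since enlargements have the
same support.

\subsection{Sheaves}
\label{subsec:sheaves}
Let $d=\dim V$, let $\B$ be an enlargement of $\A$, and let
$j\colon M(\B)\to V$ be the inclusion. For multiplicative weights, put
$\cF_\B=Rj_*\K_t$. For additive weights, let $\cF_\B$ be the complex of
sheaves
\[
R^0j_*\K\xrightarrow{\ \sigma\ }R^1j_*\K\xrightarrow{\ \sigma\ }
R^2j_*\K\xrightarrow{\ \sigma\ }\cdots
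\]
There are natural maps $\cF_\B\to\cF_{\B'}$ for $\B\subseteq\B'$. Write
$\B_v$ for the set of hyperplanes of $\B$ through a point $v$. In both
cases, the following hold.
\begin{enumerate}
\item[(a)] The cohomology sheaves $\cH^a(\cF_\B)$ are locally constant on
the strata of $\B$. Their stalks are $\cH^a(\cF_\B)_v\cong H^a(\B_v,t)$,
compatibly with enlargement. Moreover,
$H^a(V;\cF_\B)=\cH^a(\cF_\B)_0=H^a(\B,t)$.
\item[(b)] The complex $\cF_\B[d]$ is perverse.
\end{enumerate}
For local systems, (a) follows from the local product structure along the
strata and from homogeneity, and (b) holds because $j$ is an affine open
embedding. In the additive case, Brieskorn's lemma \cite{OT} identifies
$R^aj_*\K$ with the direct sum, over the intersections $X$ of codimension
$a$, of the constant sheaves on $X$ whose stalks are the $X$-components
of the Orlik--Solomon algebra. This gives (a). It also exhibits
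$\cF_\B[d]$ as an iterated extension of the perverse sheaves
$\K_X[\dim X]$, which gives (b).

\begin{proof}[Proof of Theorem~\ref{thm:kill}]
We use induction on $q$. As the support is non-empty, $H^0(\A,t)=0$. So
let $q\ge1$, and suppose some $\xi\in H^q(\A,t)$ has non-zero image for
every enlargement. Since $H^q(\A,t)$ is finite-dimensional, it is enough
to derive a contradiction.

For each $\B$, let $\Sigma_\B\subseteq V$ be the set of points where the
section of $\cH^q(\cF_\B)$ defined by $\xi$ has non-zero germ. It is
closed, and is a union of strata. Hence it is a finite union of linear
subspaces, and it contains $0$. These sets decrease as $\B$ grows. By
the Noetherian property, they are all equal to one set $\Sigma$, once
$\B$ contains a suitable enlargement $\B_0$.

\smallskip
\emph{Step 1: The set $\Sigma$ contains a subspace of codimension at most
$R(q-1)+q+1$.}
Let $X_0$ be the intersection of $R(q-1)+1$ independent hyperplanes from
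the support. Its dimension is at least $22q$. For $v\in X_0$, the support
of $\A_v$ has rank greater than $R(q-1)$. By (a) and the induction
hypothesis,
\begin{equation}
\label{eq:lower}
\varinjlim_\B\cH^a(\cF_\B)|_{X_0}=0\qquad\text{for } a<q .
\end{equation}

Let $X_1\subseteq X_0$ be any subspace of dimension $q+1$, and let
$\mathbb{S}$ be its unit sphere. Restriction to a hyperplane lowers
perverse degrees by at most one \cite[4.1.10]{BBD}. So (b) implies that
$\cF_\B|_{X_1}[q+1]$ lies in $\pD^{\ge0}$, and therefore
$H^q_{\{0\}}(X_1;\cF_\B)=0$. Thus the map
\[
H^q(X_1;\cF_\B)\to H^q(X_1\setminus\{0\};\cF_\B)=H^q(\mathbb{S};\cF_\B)
\]
is injective. The germ of $\xi$ at $0$ is non-zero for all $\B$, so $\xi$
has non-zero image in $\varinjlim_\B H^q(\mathbb{S};\cF_\B)$.

On a compact Hausdorff space, cohomology commutes with direct limits of
sheaves. Passing to the limit in the hypercohomology spectral sequences,
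and using \eqref{eq:lower}, we find
\[
\varinjlim_\B H^q(\mathbb{S};\cF_\B)=
H^0\big(\mathbb{S};\varinjlim_\B\cH^q(\cF_\B)\big).
\]
Hence $\Sigma$ meets $\mathbb{S}$. We have shown that the finite union of
subspaces $\Sigma\cap X_0$ has a non-zero point in every
$(q+1)$-dimensional subspace of $X_0$. It must therefore contain a
subspace $X$ of codimension at most $q$ in $X_0$.

\smallskip
\emph{Step 2: Some point of $X$ does not lie in $\Sigma$.}
Let $W=X^\perp\subseteq V^*$. Modulo $W$, the forms from the support
span a space of dimension greater than
\[
R(q)-R(q-1)-q-1=21q-1\ge20q .
\]
Apply Proposition~\ref{prop:sg} to their non-zero images, taken up to
proportionality. We obtain forms $y_1,\dots,y_s$ from the support, with
$s=2q+1$, which are independent modulo $W$ and have the following
property. If a form from the support lies in
$Y=W+\spn\{y_1,\dots,y_s\}$, then it lies in some $W+\C y_j$.

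Choose $v\in Y^\perp\subseteq X$ so that the hyperplanes of $\B_0$
through $v$ are exactly those containing $Y^\perp$. Apply
Corollary~\ref{cor:bundle} to $(\B_0)_v$, viewed in $V/Y^\perp$. This
gives an enlargement $\cC$ of $(\B_0)_v$ by hyperplanes through $v$, with
$H^q(\cC,t)=0$. For $\B=\B_0\cup\cC$, we have $\B_v=\cC$, and so
$\cH^q(\cF_\B)_v=0$. Thus $v\notin\Sigma$, contrary to Step~1.
\end{proof}

The following consequence constrains all the characteristic and resonance
varieties of an arrangement, in every characteristic.

\begin{thm}
\label{thm:struct}
If $H^q(\A,t)\ne0$, then there is a linear subspace $S$ of codimension
$c\le q/2$, not contained in any hyperplane of $\A$, such that the
support of $(\A^S,t)$ has rank at most $R(q-2c)$.
\end{thm}

\begin{proof}
If the support of $\A$ has rank at most $R(q)$, take $S=V$. Otherwise,
add the hyperplanes provided by Theorem~\ref{thm:kill} one at a time. At
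some stage, a map $H^q(\B,t)\to H^q(\B\cup\{H\},t)$ fails to be
injective. By \eqref{eq:gysin}, $H^{q-2}(\B^H,t)\ne0$. By induction on
$q$, there is a subspace $S\subseteq H$ as in the statement for $\B^H$
and $q-2$. Since $\A^S$ and $\B^S$ have the same support, this subspace
serves for $\A$ and $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
By Corollary~\ref{cor:wang}, $H^i(\A,t)\ne0$ for some $i\le q$ and some
weighting of $f$ over some $\K$. Let $S$ be given by
Theorem~\ref{thm:struct}, so that the support of $\A^S$ has rank at most
$R(i-2c)\le R(q-2c)$. A linear factor of $f|_S$ of multiplicity $m$ has
weight $\zeta^m$, or $m\in\K$. Let $p$ be a prime dividing the order of
$\zeta$ in the first case, and the characteristic of $\K$ in the second.
(If the order is infinite, or the characteristic is zero, then no weight
is trivial, and any prime will do.) The factors outside the support have
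multiplicities divisible by $p$, so their product is a $p$-th power.
\end{proof}

\subsection{Free and aspherical arrangements}
\label{subsec:formal}
Following Falk and Randell \cite{FR}, call an arrangement \emph{formal}
if all linear relations among its forms are generated by relations with
three terms. Call it \emph{locally formal} if every localization $\A_v$
is formal. Free arrangements are formal \cite{Yu93}, and so are
arrangements with aspherical complement \cite{FR}. Both classes are
closed under localization, see \cite[Thm.~4.37]{OT} and
\cite[Lem.~1.1]{Pa}. So both consist of locally formal arrangements.

\begin{thm}
\label{thm:formal}
Let $\A$ be locally formal, of rank $r>R(q)$. If all the weights $t_H$
are non-trivial, then $H^q(\A,t)=0$.
\end{thm}

\begin{proof}
Suppose not, and take $S$ and $c$ as in Theorem~\ref{thm:struct}.
Necessarily $c\ge1$. The arrangement $\A^S$ has rank at least $r-c$, and
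its support has rank at most $R(q-2c)$. Note that
\[
r-c-R(q-2c)>44c-c>10c .
\]
So we can choose more than $10c$ forms of $\A^S$ which are independent
modulo the span of the support. The flat they generate is disjoint from
the support. By Proposition~\ref{prop:sg}, it contains a flat consisting
of $c+1$ independent traces $T_0,\dots,T_c$.

Let $\A_j$ be the set of $H\in\A$ with $H\cap S=T_j$. The union
$\A'=\A_0\cup\dots\cup\A_c$ is the localization of $\A$ at a general
point of $T_0\cap\dots\cap T_c$. Since the $T_j$ are independent, every
three-term relation in $\A'$ takes place within one $\A_j$. As $\A'$ is
formal, the sum of the spaces $\spn\A_j\subseteq V^*$ is therefore
direct.

But $T_j$ has trivial weight, so $\A_j$ has at least two members. Their
forms are proportional on $S$, so $\spn\A_j$ contains a non-zero element
of $S^\perp$. This gives $c+1$ independent vectors in a space of
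dimension $c$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:free}]
When all $a_H$ equal $1$, the weightings of $f$ have no trivial weights.
Apply Theorem~\ref{thm:formal} in each degree $i\le q$, and then
Corollary~\ref{cor:wang}.
\end{proof}

\section{Proof of Theorem~\ref{theo:two}}
\label{sec:two}

Let $\A$ be an arrangement of $n$ hyperplanes, of rank greater than
$R(2)=66$, and let $f=\prod\alpha_H$. Every weighting of $f$ has support
$\A$. By Theorem~\ref{thm:struct},
\begin{equation}
\label{eq:h01}
H^0(\B,t)=H^1(\B,t)=0
\end{equation}
for all these weightings and all enlargements $\B$. The assertion about
$H_1(F;\Z)$ now follows from Corollary~\ref{cor:wang}.

\subsection{Books}
\label{subsec:books}
For a linear hyperplane $S\notin\A$, write $f|_S=u_S^{\,g(S)}$, where
$u_S$ is not a perfect power. Group the hyperplanes of $\A$ according to
their traces on $S$. Then $g(S)$ is the greatest common divisor of the
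sizes of the groups. If $g(S)>1$, each group is a flat of rank $2$ whose
span contains $S^\perp$, and so the groups form a book.

Conversely, the blocks of a book $\pi$ span planes in $V^*$ which meet
pairwise in lines. These planes do not lie in a space of dimension $3$,
so they have a common line $S^\perp$. Since the blocks are disjoint
flats, $S\notin\A$. Thus $g(S)=g(\pi)$. In this way, the hyperplanes with
$g(S)>1$ correspond bijectively to the books with $g(\pi)>1$. In
particular, there are finitely many of them.

\subsection{The second cohomology group}
\label{subsec:second}
Fix $\K$, and take coefficients in $\K$. Consider the restriction map
\[
\theta\colon H^2(F)\to H^2(F_\B).
\]
By Theorem~\ref{thm:kill} and Lemma~\ref{lem:wang}, we can choose $\B$ so
that $h^*$ fixes the image of $\theta$ pointwise. We may also assume that
$\B$ contains every $S$ with $g(S)>1$. Let $m=|\B\setminus\A|$.

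We first find the kernel of $\theta$. There is an exact sequence
\[
H^1(F_\B)\to\bigoplus_{S\in\B\setminus\A}H^0(F\cap S)\to H^2(F)
\xrightarrow{\theta}H^2(F_\B),
\]
in which the first map takes residues. The smooth divisor $F\cap S$ has
$g(S)$ components, namely the fibers of $u_S$ over the $g(S)$-th roots of
unity. As $u_S$ has degree $n/g(S)$, the monodromy permutes them
cyclically. By \eqref{eq:h01}, Lemma~\ref{lem:wang} and \eqref{eq:wang},
the space $H^1(F_\B)$ is spanned by the classes $e_H$ with $H\in\B$.
Their residues span the constant functions on each $F\cap S$. Hence
\begin{equation}
\label{eq:kernel}
\ker\theta\cong\bigoplus_{S\in\B\setminus\A}
\K[t]/(1+t+\dots+t^{g(S)-1}),
\end{equation}
with $h^*$ acting as multiplication by $t$.

Next we bound the image of $\theta$. By \eqref{eq:wang}, it lies in the
image of $\rho\colon H^2(M(\B))\to H^2(F_\B)$. Suppose that
$\rho(\eta)\in\operatorname{im}\theta$. For $S\in\B\setminus\A$, let
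$S^\circ$ be the complement in $S$ of the other hyperplanes of $\B$. The
residue of $\eta$ along $S$ is a class in $H^1(S^\circ)$, and it vanishes
on $F\cap S^\circ$, because $\rho(\eta)$ extends to $F$. The fibration
$u_S\colon S^\circ\to\C^*$ has connected fibers, one of which lies in
$F\cap S^\circ$. By its Wang sequence, the residue is confined to the line
$u_S^*H^1(\C^*)$. If all $m$ residues vanish, then $\eta$ extends to $M$.
Therefore
\[
\dim\rho^{-1}(\operatorname{im}\theta)\le b_2(M)+m .
\]
The kernel of $\rho$ contains $\sigma\cdot H^1(M(\B))$, which has
dimension $n+m-1$ by \eqref{eq:h01}. It follows that
\begin{equation}
\label{eq:image}
\dim\operatorname{im}\theta\le b_2(M)-(n-1)=b_2(U).
\end{equation}

For $\K=\C$, the invariant part of $H^2(F)$ is $H^2(U)$, and it meets
\eqref{eq:kernel} trivially. So equality holds in \eqref{eq:image}.
Together with \eqref{eq:kernel} and \S\ref{subsec:books}, this proves
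formula \eqref{eq:charpoly}. For arbitrary $\K$, we then get
$\dim H^2(F;\K)\le b_2(F)$ from \eqref{eq:kernel} and \eqref{eq:image}.
By the universal coefficient theorem, $H_2(F;\Z)$ is torsion-free.
Theorem~\ref{theo:two} is proved.\qed

\subsection{Examples}
\label{subsec:examples}
For $s\ge66$, let $f_2=\prod_{i=1}^s(x_i^2-x_0^2)$, with Milnor fiber
$F_2$ and projectivized complement $U_2$. The minimal dependent sets of
forms are the unions of two of the pairs $\{x_i\pm x_0\}$, so the
partition into these pairs is the only book. By Theorem~\ref{theo:two},
the monodromy on $H_2(F_2)$ has characteristic polynomial
$(t-1)^b(t+1)$, where $b=b_2(U_2)$. This is the example mentioned in the
Introduction.

We use it to produce torsion in degree three. Let $k$ be $\Q$ or $\F_2$,
and let $\Lambda=k[t^{\pm1}]$. By the Wang sequence and induction on $i$,
the invariants and the coinvariants of $H_i(F_2;k)$ have dimension
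$b_i(U_2)$. Consequently, for both fields,
\[
H_2(F_2;k)\cong k^{\,b-1}\oplus\Lambda/(t^2-1),
\]
while $H_0(F_2;k)$ and $H_1(F_2;k)$ are trivial modules.

Let $f_1$ define the icosidodecahedral arrangement, in three new
variables. Let $M_1$ be its complement, and let $M_1'$ be the double cover
on which $\sqrt{f_1}$ is defined. Yoshinaga's computation \cite{Yo} gives
$\dim H_1(M_1';\F_2)>\dim H_1(M_1';\Q)$. Now let $F$ be the Milnor fiber
of $f_1f_2$. A Milnor fiber is homotopy equivalent to the corresponding
infinite cyclic cover of the complement, and $\Lambda$ is a principal
ideal domain. So the K\"unneth formula yields
\[
H_3(F;k)\cong\bigoplus_{i=0}^3H_{3-i}\big(M_1;H_i(F_2;k)\big).
\]
The term with $i=2$ has a direct summand $H_1(M_1';k)$. Everything else is
homology of $M_1$ with trivial coefficients, or the space of coinvariants
of $H_3(F_2;k)$, and so has dimension independent of $k$. Thus
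$\dim H_3(F;\F_2)>b_3(F)$. Since $H_2(F;\Z)$ is torsion-free by
Theorem~\ref{theo:two}, the group $H_3(F;\Z)$ has $2$-torsion. The
arrangement defined by $f_1f_2$ has rank $s+4$, which is as large as we
please.

\end{document}
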